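# Impurity energy in a bilayer of polar molecules with intralayer repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one polar molecule coupled to a Fermi gas of polar molecules in a parallel layer, keeping the full $1/r^3$ repulsion inside the gas. For this Hamiltonian we prove matching upper and lower bounds on the chemical potential of the impurity at weak coupling in the thermodynamic limit. The proof assumes nothing about the ground state of the interacting gas. We then give the complete third-order term. Finally, within Fermi-liquid theory, we obtain the energy through fifth order in the inverse layer distance for arbitrary intralayer coupling. Its leading term is proportional to the compressibility of the gas, which also fixes the effective mass and the momentum relaxation rate.

## I. Introduction

Polar molecules in parallel layers, with dipoles perpendicular to the planes, repel each other within a layer and can attract each other across layers [1]. When one layer holds a single molecule and the other a Fermi gas, the system realizes a Fermi polaron [2]. One feature separates it from its atomic counterpart: the same dipole moment $d$ sets both the impurity–bath and the bath–bath coupling, so the bath is never ideal.

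The basic quantity is the chemical potential $\epsilon_p$ of the impurity. With $\hbar=1$, it depends on
$$g=k_Fr^*,\qquad \Lambda=k_F\lambda,$$
where $r^*=md^2$ and $\lambda$ is the layer distance. Klawunn and Recati [3] computed it in second order and in ladder approximation, leaving out the intralayer force. Tiene *et al.* [4] added hole scattering variationally, again for an ideal bath. Matveeva and Giorgini [5] treated the full Hamiltonian by fixed-node Monte Carlo. Their analytic large-distance curves cover two extremes, the free gas and the harmonic Wigner crystal. The exact and rigorous polaron energies that we know of in two or three dimensions concern ideal baths [6,7].

Here we keep the intralayer repulsion and obtain three results, which differ in status.

1. We *prove* that the second-order energy is exact up to $O(g^{2+\beta})$, with $\beta>0$, uniformly in the volume. To our knowledge this is the first such result for an interacting Fermi gas in more than one dimension.
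2. We compute the full coefficient of $g^3$ in perturbation theory. Its dominant part at large $\Lambda$ is absent from Refs. [3,4].
3. For *any* $g$ at which the bath is a Fermi liquid, we derive from Landau theory
$$
\frac{\epsilon_p}{\epsilon_F}=-\frac{3\tilde\kappa g^2}{8\Lambda^4}\left\{1+\frac{2\tilde\kappa}{\Lambda}\left[g-\frac1\pi\left(\ln\frac{4m\Lambda}{m_B}+C_F+\gamma-\frac{25}{12}\right)\right]\right\},\tag{1}
$$
with a remainder of order $\Lambda^{-6}$ up to logarithms.

In Eq. (1), $\epsilon_F=k_F^2/2m$, $\kappa=\partial n/\partial\mu$, and $\tilde\kappa=2\pi\kappa/m$ is the compressibility relative to the free gas. Further, $m_B$ is the quasiparticle mass of the bath, $\gamma$ is Euler's constant, and $C_F$ is fixed by the Landau function through Eq. (15).

Section II contains these three results. Section III treats momentum relaxation and the effective mass, and Section IV a trapped gas.

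## II. Chemical potential

The bath particles are identical fermions at $\mathbf x_i$, and the impurity is at $\mathbf X$. The Hamiltonian is
$$
\sum_i\frac{p_i^2}{2m}+\sum_{i<j}\frac{d^2}{|\mathbf x_i-\mathbf x_j|^3}+\frac{P^2}{2m}+\sum_iV(\mathbf x_i-\mathbf X),\tag{2}
$$
where
$$V(r)=d^2\frac{r^2-2\lambda^2}{(r^2+\lambda^2)^{5/2}},\qquad \hat V(q)=-2\pi d^2q\,e^{-\lambda q}.$$

### A. Second order as an exact limit

We work on a torus of side $L$, with potentials summed over images, and fix the bath chemical potential $\mu$. We choose units with $m=1$ and $\mu=1/2$, and write $V=gv$, so that $\hat v(q)=-2\pi qe^{-\Lambda q}$. On Fock space let
$$T=\sum_{\mathbf k}\xi(k)c_{\mathbf k}^\dagger c_{\mathbf k},\qquad \xi(k)=\tfrac12(k^2-1),\qquad W=\sum_{i<j}w(\mathbf x_i-\mathbf x_j),$$
with $w(r)=r^{-3}$. Let $K\ge0$ be $T+gW$ minus its lowest eigenvalue. The impurity energy $E_L$ is the lowest eigenvalue of
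$$H=K+\tfrac12P^2+g\Phi(\mathbf X),\qquad \Phi(\mathbf X)=\sum_iv(\mathbf x_i-\mathbf X).$$
For momenta $\mathbf k,\mathbf k'$ we set $\mathbf q=\mathbf k'-\mathbf k$, $\omega=\xi(k')-\xi(k)$ and $\epsilon_q=q^2/2$. We define
$$
e_2(\Lambda)=\int_{\rm ph}\frac{\hat v(q)^2}{\omega+\epsilon_q},\qquad \int_{\rm ph}=\int_{k<1<k'}\frac{d^2k\,d^2k'}{(2\pi)^4}.
$$

**Theorem.** *For every $\Lambda_0>0$ there are $\beta,C,g_0>0$ such that, for $0<g<g_0$, $\Lambda\ge\Lambda_0$ and all sufficiently large $L$,*
$$|E_L+g^2e_2(\Lambda)|\le Cg^{2+\beta}.\tag{3}$$
*The same estimate holds when the particle number is fixed to that of a ground state of $K$. Every such ground state has density $1/4\pi+O(g^\beta)$.*

The last statement allows us to identify the unit of momentum with the true $k_F$.

The difficulty is that $gW$ is extensive and singular, while $E_L$ is of order $g^2$. We therefore never estimate the total bath energy. We use only $K\ge0$ and local operations near the impurity.

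Below, $\lesssim$ hides constants that depend only on $\Lambda_0$, and $L$ is large at fixed $g\le1$ and $\Lambda$. We write $c_x$ for the field operator, $c^\#$ for $c$ or $c^\dagger$, and $\|\psi\|_K^2=\langle\psi|K+1|\psi\rangle$. A form $O$ has *size* at most $\Gamma$ if
$$|\langle\psi'|O|\psi\rangle|\le\Gamma\|\psi'\|_K\|\psi\|_K .$$

#### Local estimates

For a point $z$ let $\theta(x)=\frac12(1+|x-z|)^{-3}$, with the torus distance, and put
$$N_\theta=\int\theta\|c_x\psi\|^2,\qquad T_\theta=\int\theta\|\nabla c_x\psi\|^2,\qquad W_\theta=\iint\theta(x)w(x-y)\|c_yc_x\psi\|^2 .$$

**Lemma 1.** $N_\theta+T_\theta+gW_\theta\lesssim\|\psi\|_K^2$.

*Proof.* We use geometric localization [8]. Second-quantize the isometry $f\mapsto(\sqrt{1-\theta}f,\sqrt\theta f)$ and trace out the second Fock space. The reduced density matrices of the resulting state are those of $\psi$, multiplied by $\sqrt{1-\theta}$ in each argument.

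Since $1-(1-\theta(x))(1-\theta(y))\ge\theta(x)$, the expectation of $W$ drops by at least $W_\theta/2$. Since $|\nabla\theta|\le3\theta$, the expectation of $T$ changes by at most $-T_\theta/4+CN_\theta$. The new state still has $\langle K\rangle\ge0$, so
$$\tfrac14T_\theta+\tfrac g2W_\theta\le\langle\psi|K|\psi\rangle+CN_\theta .$$
On a square $Q$ of side $l\le1$, the constant orbital is occupied at most once. The Poincaré inequality then gives
$$\int_Q\|c_x\psi\|^2\le\|\psi\|^2+\frac{l^2}{\pi^2}\int_Q\|\nabla c_x\psi\|^2.$$
Summing over squares with weight $\theta$ yields $N_\theta\lesssim l^{-2}\|\psi\|^2+l^2T_\theta$. A small fixed $l$ completes the proof. ∎

A *packet* at $z$ with symbol $\phi\in C_c^\infty$ is $f(x)=L^{-2}\sum_{\mathbf k}\phi(\mathbf k)e^{i\mathbf k\cdot(x-z)}$. Set $|\phi|=\sum_{|j|\le3}\int(1+k^2)|\partial^j\phi|\,d^2k$. Integration by parts and Poisson summation bound $|f|$, $|\nabla f|$ and $|\xi f|$ by $C|\phi|\theta$.

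**Lemma 2.** *The form $g[W,c^\#(f)]$ has size $\lesssim g^{1/2}|\phi|$, and $\|c^\#(f)\psi\|_K\lesssim|\phi|\,\|\psi\|_K$.*

*Proof.* We have $c_yc_xc^\dagger(f)=c^\dagger(f)c_yc_x+R_{xy}$, with $R_{xy}=f(x)c_y-f(y)c_x$. Hence
$$\langle\psi'|[W,c^\dagger(f)]|\psi\rangle=\tfrac12\iint w(x-y)\langle c_yc_x\psi'|R_{xy}\psi\rangle .$$
We claim that
$$\iint w(x-y)\frac{\|R_{xy}\psi\|^2}{\theta(x)+\theta(y)}\lesssim|\phi|^2(N_\theta+T_\theta).\tag{4}$$
For $|x-y|>1$ this follows from $\int_{|x-y|>1}w(x-y)\theta(x)\,dx\lesssim\theta(y)$. For $|x-y|\le1$ write
$$R_{xy}=f(x)(c_y-c_x)+(f(x)-f(y))c_x.$$
Both differences supply a factor $|x-y|$, and $r^2w(r)$ is locally integrable. This proves Eq. (4). The Cauchy–Schwarz inequality and Lemma 1 give the first assertion for $c^\dagger(f)$, and taking adjoints gives it for $c(f)$.

Equation (4) also shows that $c=c(f)$ and $c^\dagger$ preserve the form domain. The anticommutation relation gives
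$$\|c\psi\|_K^2+\|c^\dagger\psi\|_K^2=\|f\|^2\|\psi\|_K^2+\langle c\psi|[K,c]|\psi\rangle+\langle c^\dagger\psi|[K,c^\dagger]|\psi\rangle .$$
Both commutators have size $\lesssim|\phi|$. Solving this quadratic inequality proves the second assertion. ∎

Fix a smooth step $0\le\sigma\le1$ that equals 0 below 1 and equals 1 above 2. For a cutoff $B\ge2$ let $\zeta(\mathbf k)=1-\sigma(k/B)$, and let $b_z$ annihilate the packet at $z$ with symbol $\zeta$. The letter $\mathcal P$ denotes any quantity bounded by a constant times a fixed power of $B$. Brackets refer to a normalized state $\Psi(\mathbf X)$ of impurity and bath, and $\langle\cdot\rangle_0$ to the free Fermi sea.

**Lemma 3.** *Suppose $\langle K\rangle\le g$. If $M$ is a product of two or four operators $b^\#_{\mathbf X+y_j}$, then, uniformly in the $y_j$,*
$$|\langle M\rangle-\langle M\rangle_0|\le\mathcal Pg^{1/30}.$$

*Proof.* Let $\Pi$ project on $k<1$. Normal ordering writes $M-\langle M\rangle_0$ as a sum of products. Each has a factor $c((1-\Pi)f)$ or $c^\dagger(\Pi f)$ on the right, or the adjoint of one on the left. It suffices to bound these two operators on $\Psi$.

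Let $A_\tau$ annihilate the packet with symbol $\phi_\tau=e^{-\tau\xi}\sigma(\xi/\delta)\zeta$. Then $c((1-\Pi)f)-A_0$ involves only modes with $0\le\xi\le2\delta$, so its norm is $\lesssim\delta^{1/2}$. Moreover,
$$[T,A_\tau]=\partial_\tau A_\tau,\qquad |\phi_\tau|\le\mathcal P\delta^{-3}(1+\tau)^3e^{-\delta\tau}.$$
For a unit vector $\psi'$ put $\psi'_\tau=e^{-\tau K}\psi'$, so that $\|\psi'_\tau\|_K\lesssim1+\tau^{-1/2}$. Differentiating $\langle\psi'_\tau|A_\tau\psi\rangle$ and integrating over $\tau$ gives
$$\langle\psi'|A_0\psi\rangle=\int_0^\infty d\tau\left(g\langle\psi'_\tau|[W,A_\tau]|\psi\rangle+\langle A_\tau^\dagger\psi'_\tau|K|\psi\rangle\right).$$
By Lemma 2,
$$\|A_0\psi\|\le\mathcal P\delta^{-7}\left(g^{1/2}\|\psi\|_K+\|K^{1/2}\psi\|\right).$$
Apply this at each $\mathbf X$, square and integrate. The result is
$$\|c((1-\Pi)f)\Psi\|\le\mathcal P(\delta^{1/2}+\delta^{-7}g^{1/2}).$$
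The operator $c^\dagger(\Pi f)$ is treated in the same way, with $\xi\to-\xi$. Choose $\delta=g^{1/15}$. ∎

The last lemma expresses the delocalization of the impurity. Let $\mathcal E^2=\langle K+P^2/2\rangle$.

**Lemma 4.** *Suppose $\mathcal E\le1$, each $O(\mathbf X)$ has size at most $\Gamma$, and $\int u=0$. Then*
$$\left|\int u(y)\langle O(\mathbf X+y)\rangle\,d^2y\right|\lesssim\Gamma\int|u(y)|\left[\mathcal E+\min(1,|y|\mathcal E)\right]d^2y .$$

*Proof.* Subtract $\langle O(\mathbf X)\rangle$ under the integral and move the shift onto $\Psi$. Then use
$$\|\Psi(\cdot-y)-\Psi\|_K^2\le\min(4,2y^2\mathcal E^2)+4\mathcal E^2.\qquad∎$$

#### Lower bound

*Step 1: preliminary bound and momentum cutoff.* Let $D$ be the Poisson kernel with $\hat D=e^{-\Lambda_0q/2}$, and let $u$ be $v$ with $\Lambda$ replaced by $\Lambda-\Lambda_0/2$. Then $v=u*D$ and $\int u=0$. Both $|u|$ and $D$ are $\lesssim(1+|y|)^{-3}$. Thus
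$$\Phi(\mathbf X)=\int u(y)\rho(\mathbf X+y)\,d^2y,\qquad \rho(z)=\sum_iD(\mathbf x_i-z).$$
By Lemma 1, $\rho$ and $\Phi$ have size $\lesssim1$.

Let $\Psi$ be a ground state of $H$. A bath ground state with a uniform impurity has zero energy, so $E_L\le0$ and $\mathcal E^2\le g|\langle\Phi\rangle|$. The size bound first gives $\mathcal E^2\lesssim g$. Lemma 4 then gives $\mathcal E^2\lesssim g\mathcal E\ln(2/\mathcal E)$, so
$$\mathcal E\lesssim g\ln(1/g).\tag{5}$$
In particular, Lemma 3 applies to $\Psi$.

Define $\rho^\zeta$ and $\Phi^\zeta$ by replacing $c_x$ with $b_x$. The field $b_x$ is $c_x$ convolved with a Schwartz function of unit integral and width $1/B$. Therefore
$$\int\theta\|(c_x-b_x)\psi\|^2\lesssim T_\theta/B^2.$$
It follows that $\rho-\rho^\zeta$ and $\Phi-\Phi^\zeta$ have size $\lesssim1/B$. Lemma 4 and Eq. (5) give
$$|\langle\Phi-\Phi^\zeta\rangle|\lesssim B^{-1}g\ln^2(1/g).\tag{6}$$

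*Step 2: the part absorbed by the bath.* Write
$${\rm Op}(\alpha)=L^{-2}\sum_{\mathbf k,\mathbf k'}\alpha(\mathbf k',\mathbf k)e^{-i\mathbf q\cdot\mathbf X}c^\dagger_{\mathbf k'}c_{\mathbf k},$$
and set
$$\eta=\zeta(2\mathbf k)\zeta(2\mathbf k')\sigma(B|\omega|),\qquad t=\eta\frac{|\omega|}{|\omega|+\epsilon_q}.$$
On the support of $\eta$ we have $k,k'\le B$ and $|\omega|\ge1/B$, hence $B^{-2}\le q\le2B$. Every symbol below that contains $\eta$ is therefore smooth, with derivatives bounded by $\mathcal P$.

Fourier expansion writes each corresponding operator as an integral of $b^\dagger_{\mathbf X+y'}b_{\mathbf X+y}$ against a function of $L^1$ norm $\mathcal P$. By Lemma 2, it has norm at most $\mathcal P$ for both $\|\cdot\|$ and $\|\cdot\|_K$. Its commutator with $gW$ has size at most $\mathcal Pg^{1/2}$. By Lemma 3 and Wick's theorem, two such symbols satisfy
$$\langle{\rm Op}(\alpha_1)^\dagger{\rm Op}(\alpha_2)\rangle=\int_{\rm ph}\bar\alpha_1\alpha_2+O(\mathcal Pg^{1/30}).\tag{7}$$
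The disconnected term vanishes because the symbols vanish at $q=0$.

Take $S={\rm Op}(t\hat v/\omega)$. Then $S^\dagger=-S$ and $[T,S]={\rm Op}(t\hat v)$. Positivity of $K$ on $(1+gS)\Psi$ gives
$$\langle K\rangle+g\langle{\rm Op}(t\hat v)\rangle\ge-g\langle[gW,S]\rangle-g^2\langle S\Psi|K|S\Psi\rangle .$$
Choose $u_B$ with $\hat u_B(0)=0$, with $\hat u_B=1$ on $B^{-2}\le q\le2B$, and with $\int|u_B|(1+|y|)\le\mathcal P$. Since $S(\mathbf X)=\int u_B(y)S(\mathbf X+y)\,d^2y$, Lemma 4 yields
$$|\langle[gW,S]\rangle|\le\mathcal Pg^{1/2}\mathcal E.$$
This is the step that removes the intralayer force from order $g^2$. Next,
$$\langle S\Psi|K|S\Psi\rangle=\langle S^\dagger S\Psi|K|\Psi\rangle+\langle S\Psi|[gW,S]|\Psi\rangle+\langle S^\dagger[T,S]\rangle .$$
The first two terms are bounded by $\mathcal P\mathcal E$ and $\mathcal Pg^{1/2}$. Equation (7) evaluates the third. Hence
$$\langle K\rangle+g\langle{\rm Op}(t\hat v)\rangle\ge-g^2\left[\int_{\rm ph}\frac{t^2\hat v^2}{\omega}+\mathcal Pg^{1/30}\right].\tag{8}$$

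*Step 3: the part absorbed by recoil.* The potential is a divergence:
$$v=\nabla\cdot\mathbf J,\qquad \mathbf J(y)=-\frac{y}{(y^2+\Lambda^2)^{3/2}},\qquad \hat{\mathbf J}=-\frac{i\mathbf q\,\hat v}{q^2}.$$
Let $\mathbf J_g=[1-\sigma(g^2|y|)]\mathbf J$. Then
$$\|\mathbf J_g\|_1\lesssim\ln(1/g),\qquad \|v-\nabla\cdot\mathbf J_g\|_1+\|\mathbf J-\mathbf J_g\|_2\lesssim g^2.$$
The Hermitian vector operator
$$\mathbf G=\int\mathbf J_g(y)\,b^\dagger_{\mathbf X+y}b_{\mathbf X+y}\,d^2y-{\rm Op}(t\hat{\mathbf J})$$
satisfies, in operator norm,
$$\Phi^\zeta-{\rm Op}(t\hat v)=-\nabla_{\mathbf X}\cdot\mathbf G+O(\mathcal Pg^2).$$
Following the idea of Lieb and Yamazaki [9], we integrate by parts and complete the square:
$$\tfrac12\langle P^2\rangle-g\langle\nabla\cdot\mathbf G\rangle=\tfrac12\|\nabla\Psi\|^2+2g\,{\rm Re}\langle\nabla\Psi|\mathbf G\Psi\rangle\ge-2g^2\langle\mathbf G^2\rangle .\tag{9}$$
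The symbol of $\mathbf G$ vanishes at $q=0$, because $\mathbf J_g$ is odd. Lemma 3 and the identity $2|\hat{\mathbf J}|^2=\hat v^2/\epsilon_q$ give
$$2\langle\mathbf G^2\rangle=\int_{\rm ph}\frac{(\zeta(\mathbf k')-t)^2\hat v^2}{\epsilon_q}+O\!\left(\mathcal Pg^{1/30}\ln^2g\right).\tag{10}$$

*Step 4: adding the two parts.* Where $\eta=1$, the integrands of Eqs. (8) and (10) sum to
$$\hat v^2\left[\frac{\omega}{(\omega+\epsilon_q)^2}+\frac{\epsilon_q}{(\omega+\epsilon_q)^2}\right]=\frac{\hat v^2}{\omega+\epsilon_q}.$$
Elsewhere all these integrands are $\lesssim e^{-2\Lambda q}$. The region $\omega<2/B$ has measure $\lesssim B^{-2}$, and the region $k'>B/2$ contributes an exponentially small amount. Combining Eqs. (6) and (8)–(10), we find
$$E_L\ge-g^2e_2-Cg^2\left(B^{-1}+\mathcal Pg^{1/30}\right)\ln^2g .$$
Setting $B=g^{-2\beta}$ with $\beta$ small enough proves the lower bound.

#### Upper bound

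Let $\Omega$ be a normalized ground state of $K$, and let $A={\rm Op}(\alpha)$ with $\alpha=\eta\hat v/(|\omega|+\epsilon_q)$. We use the trial state $L^{-1}(1-gA)\Omega$. Brackets now refer to $\Omega/L$, to which Lemma 3 also applies.

Terms linear in $g$ vanish, because $K\Omega=0$ and both $A$ and $\Phi$ average to zero over $\mathbf X$. The squared norm is $1+g^2\langle A^\dagger A\rangle$, and the unnormalized energy is
$$g^2\left\langle A^\dagger[K,A]+\tfrac12\nabla A^\dagger\!\cdot\!\nabla A-2{\rm Re}\,\Phi A\right\rangle+g^3\langle A^\dagger\Phi A\rangle .$$
At fixed $\mathbf q$ the allowed $\mathbf k$ fill an area $\lesssim q$. Hence $\int_{\rm ph}(1+\omega)\alpha^2\lesssim1$. Lemma 2 and Eq. (7) then give $\|A\Omega/L\|_K\lesssim1$.

The cubic term is therefore $O(g^3)$, and replacing $\Phi$ by $\Phi^\zeta$ costs $O(g^2/B)$. Lemma 3 evaluates the remaining terms:
$$E_L\le g^2\int_{\rm ph}\frac{(\eta^2-2\eta)\hat v^2}{\omega+\epsilon_q}+Cg^{2+\beta}=-g^2e_2+O(g^{2+\beta}).$$

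The trial state conserves particle number, and the lower bound holds in every number sector. This proves the fixed-number statement. Finally, the density of $\Omega$ is $\langle\rho\rangle=\langle\rho^\zeta\rangle+O(1/B)$, which equals $1/4\pi+O(g^\beta)$ by Lemma 3. ∎

### B. Third order perturbation theory

The intralayer force first enters at order $g^3$. We compute this coefficient by the Rayleigh–Schrödinger expansion at fixed density,
$$\epsilon_p=2\epsilon_F(-g^2e_2+g^3e_3+\dots).$$
We do not prove a bound on the remainder.

Let $\mathbf p$ denote particles and $\mathbf h$ holes, with measure $d^2k/(2\pi)^2$ for each momentum. Put $\omega_{\mathbf{ph}}=(p^2-h^2)/2$ and $\hat w(q)=-2\pi q$. The divergent constant in $\hat w$ cancels between direct and exchange terms.

The first-order wave function has two parts.

- One pair and a recoiling impurity, with amplitude $-g\alpha_{\mathbf{ph}}$, where $\alpha_{\mathbf{ph}}=\hat v(\mathbf p-\mathbf h)/(\omega_{\mathbf{ph}}+\epsilon_{\mathbf p-\mathbf h})$.
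- Two pairs created by $W$, with the impurity at rest.

The third-order energy is the connected expectation of $\Phi+W$ in this wave function. Keeping the terms that involve the impurity gives
$$
\begin{aligned}
e_3={}&\int_{\mathbf{pp'h}}\alpha_{\mathbf{ph}}\hat v(\mathbf p-\mathbf p')\alpha_{\mathbf{p'h}}-\int_{\mathbf{phh'}}\alpha_{\mathbf{ph}}\hat v(\mathbf h-\mathbf h')\alpha_{\mathbf{ph'}}\\
&+\int_{\mathbf{ph}}\alpha_{\mathbf{ph}}^2[\Sigma(p)-\Sigma(h)]\\
&+\int_{\mathbf{qhh'}}\alpha_{\mathbf{h+q,h}}\,\alpha_{\mathbf{h'+q,h'}}[\hat w(q)-\hat w(\mathbf h-\mathbf h')]\\
&+2\int_{\mathbf{qhh'}}\alpha_{\mathbf{h+q,h}}\,\hat v(q)\frac{\hat w(q)-\hat w(\mathbf h+\mathbf q-\mathbf h')}{\omega_{\mathbf{h+q,h}}+\omega_{\mathbf{h'-q,h'}}}.
\end{aligned}\tag{11}
$$
Here $\Sigma(k)=2\pi\int_{\mathbf h}|\mathbf k-\mathbf h|$. The first index of every pair lies outside the Fermi sea and the second inside.

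The first two terms describe scattering of the particle and of the hole by the impurity. The ladder sum [3] contains the first, and the variational state of Ref. [4] contains both. The last three describe the exchange self-energy, the particle–hole interaction, and absorption of a pair already present in the correlated bath. We show next that the last three are of order $\Lambda^{-4}$, while the first two are at most of order $\Lambda^{-6}$, up to logarithms.

### C. Fermi-liquid approach at large distance

We restore units and let $\lambda\to\infty$ at fixed $g$, so that the impurity probes momenta $q\sim1/\lambda\ll k_F$. Let $\chi$ be the exact density response of the bath, with $\chi(q\to0,0)=\kappa>0$. We use two standard properties of a Fermi liquid. They are assumptions here and are not part of the Theorem.

(a) At imaginary frequency $\nu$,
$$\chi^{-1}=\chi_L^{-1}-2\pi d^2q,$$
where $\chi_L$ is the response given by the Landau kinetic equation [10]. Corrections are $O(q^2)+O(\nu)$, up to logarithms. The absence of a further static term linear in $q$ has been established in perturbation theory [11]. Only the nonlogarithmic $\Lambda^{-5}$ coefficient in Eq. (1) depends on it.

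(b) Connected $j$-point density correlations at momenta of order $q$ scale at most like a single fermion loop, $q^{2-j}$ [12].

Expand in $V$, treating the bath exactly. Consider a diagram with $N$ vertices and $c$ connected correlations. Since $\hat V(0)=0$, we have $c\le N/2$. The powers of $q$ are as follows.

- The vertices give $q^N$.
- The correlations give $q^{2c-N}$.
- The momentum integrals give $q^{2(N-c)}$.
- Of the $N-1$ impurity propagators, $N-c$ are integrated over frequency and give at most logarithms. The others give $q^{-2(c-1)}$.

The total is $q^{2N-2c+2}$, which is $q^6$ or smaller for every $N\ge3$. Through order $\lambda^{-5}$ only $N=2$ remains:
$$
\epsilon_p=-\int\frac{d^2q}{(2\pi)^2}\hat V(q)^2I(q),\tag{12}
$$
$$
I(q)=\int_0^\infty\frac{d\omega}{\pi}\frac{{\rm Im}\chi(q,\omega)}{\omega+\epsilon_q}=\int_0^\infty\frac{d\nu}{\pi}\frac{\epsilon_q\,\chi(q,i\nu)}{\epsilon_q^2+\nu^2},
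$$
with $\epsilon_q=q^2/2m$.

Let $v_F=k_F/m_B$ and $s=\nu/qv_F$. Let $F$ denote convolution with the dimensionless Landau function, whose harmonics are $F_l$. Then $\chi_L=(m_B/2\pi)R(s)$, where $R$ is the angular average of the solution $y(\varphi)$ of
$$y=\left(1-\frac{s}{s+i\cos\varphi}\right)(1-Fy).\tag{13}$$
At $s=0$ the solution is $y=1/(1+F_0)$, so $\kappa=m_B/[2\pi(1+F_0)]$. The angular average of $1/(s+i\cos\varphi)$ is $(1+s^2)^{-1/2}$. One iteration therefore gives
$$Y(s)\equiv(1+F_0)^2[R(0)-R(s)]=s+O(s^2).$$
This recovers the known Landau damping term,
$$\chi_L=\kappa-\frac{2\pi\kappa^2}{k_F}\frac{\nu}{q}+\dots,\tag{14}$$
in which the Landau parameters appear only through $\kappa$.

For $b=\epsilon_q/qv_F\to0$ we have
$$\int_0^\infty\frac{Y(s)\,ds}{b^2+s^2}=\ln\frac1b+C_F+O(b),$$
where
$$C_F=\int_0^\infty\left[\frac{Y(s)}{s^2}-\frac{\Theta(1-s)}{s}\right]ds.\tag{15}$$
Including the dipolar term of (a), we obtain
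$$I(q)=\frac\kappa2+\kappa^2q\left[\pi d^2-\frac{\ln(2mv_F/q)+C_F}{mk_F}\right]\tag{16}$$
up to terms of order $q^2$ times logarithms. The required moments are
$$\int\frac{d^2q}{(2\pi)^2}\hat V^2\,\{q^{-1},\,1,\,q\}=\pi d^4\left\{\frac1{2\lambda^3},\,\frac3{4\lambda^4},\,\frac3{2\lambda^5}\right\}.\tag{17}$$
In the last moment, the mean value of $\ln q$ is $25/12-\gamma-\ln2\lambda$. Inserting Eq. (16) in Eq. (12) gives Eq. (1).

*Weak coupling.* To first order in $g$, the Landau function is $F(\varphi)=2g|\sin(\varphi/2)|$ [13]. Thus
$$F_l=\frac{4g}{\pi(1-4l^2)},\qquad \frac m{m_B}=1+\frac{4g}{3\pi},\qquad \frac1{\tilde\kappa}=1+\frac{16g}{3\pi}.$$
With $z=\sqrt{1+s^2}-s$, the harmonics of $1/(s+i\cos\varphi)$ are $(-iz)^{|l|}/\sqrt{1+s^2}$. Solving Eq. (13) to first order gives
$$Y=\frac{s}{\sqrt{1+s^2}}+\frac{s^2}{1+s^2}\Big[F_0+2\sum_{l\ge1}F_l(-z^2)^l\Big].$$
The bracket sums to $(4g/\pi)(z+z^{-1})\arctan z$. Since $ds/(1+s^2)=-2dz/(1+z^2)$,
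$$C_F=\ln2+\frac{8g}{\pi}\int_0^1\frac{\arctan z}{z}\,dz=\ln2+\frac{8G_C}{\pi}g,$$
where $G_C$ is Catalan's constant. With $\ell=\ln8\Lambda+\gamma-25/12$, we arrive at the large-distance forms
$$
e_2\simeq\frac{3}{16\Lambda^4}\left(1-\frac{2\ell}{\pi\Lambda}\right),\qquad
e_3\simeq\frac1{\pi\Lambda^4}-\frac{3}{8\Lambda^5}\left[1+\frac{32\ell-4-24G_C}{3\pi^2}\right].\tag{18}
$$

*Checks.* The leading term of Eq. (1) can be checked in three ways.

- The Theorem is uniform in $\Lambda\ge\Lambda_0$. It therefore proves this term in the joint limit $1\ll\Lambda\ll g^{-\beta/4}$.
- As $q\to0$ in Eq. (11), the self-energy term changes the second-order energy by the fraction $-4g/3\pi$. The last two terms together change it by $-4g/\pi$. Their sum is $\tilde\kappa-1=-16g/3\pi$.
- In a crystal, the same static response is $n/mc^2$, with $c$ the longitudinal sound speed. The value $c=0.642\sqrt g\,k_F/m$ gives $\epsilon_p=-0.455\,g\,\epsilon_F/\Lambda^4$, which is the result of Ref. [5].

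Equation (1) thus covers the liquid regime between the two previously known extremes. It also shows that ideal-bath theories do not become exact as the layers are separated, since they overestimate the binding by the factor $1/\tilde\kappa$. At the coupling $g=0.5$ used in Ref. [3], the first-order estimate of this factor is already $1.85$. Reference [5] reports agreement with the free-gas curve at this coupling, on a scale spanning orders of magnitude. We have not made a numerical comparison with those data.

## III. Momentum relaxation rate

The same Fermi-liquid input determines the slow motion of the impurity. Continuing Eq. (14) to real frequency gives
$${\rm Im}\chi=\frac{2\pi\kappa^2\omega}{k_Fq}.$$
At zero temperature, an impurity of momentum $\mathbf p$ transfers $\mathbf q$ at the rate $2\hat V^2\,{\rm Im}\chi\,d^2q/(2\pi)^2$, where $\omega=(\mathbf p\cdot\mathbf q-q^2/2)/m$ must be positive.

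For $1/\lambda\ll p\ll k_F$, the angular integral and Eq. (17) give $d\mathbf p/dt=-\mathbf p/\tau_P$, with
$$\frac1{\tau_P}=\frac{3\tilde\kappa^2g^2}{4\Lambda^5}\epsilon_F=\frac{16\Lambda^3}{3g^2}\frac{\epsilon_p^2}{\epsilon_F}\tag{19}$$
to leading order. The second form contains no Fermi-liquid parameter. The drag rates of Ref. [3] are linear in ${\rm Im}\chi$ of the bath, so at large distance they acquire the factor $\tilde\kappa^2$.

For $p\ll1/\lambda$, replace $\epsilon_q$ in the spectral form of Eq. (12) by $\epsilon_q-\mathbf p\cdot\mathbf q/m$ and expand to order $p^2$. Frequencies $\omega\sim\epsilon_q$ dominate, and $\int_0^\infty\omega\,d\omega/(\omega+\epsilon_q)^3=1/2\epsilon_q$. The effective mass of the impurity is then
$$\frac{m^*}{m}-1=\frac{2\kappa^2}{k_F}\int\frac{d^2q}{(2\pi)^2}\frac{\hat V^2}{q}=\frac{\tilde\kappa^2g^2}{4\pi\Lambda^3}.\tag{20}$$
This falls off more slowly than the $\Lambda^{-4}$ phonon contribution in the crystal [5].

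## IV. Considerations on trapped gases

Let both layers be confined by $V_{\rm ho}=m\omega_\perp^2r^2/2$. In local density approximation the impurity moves in the potential $V_{\rm ho}+\epsilon_p(\mu-V_{\rm ho})$ [3,14]. For $\omega_\perp\ll1/m\lambda^2$ and $p\ll1/\lambda$, its small oscillations have the frequency
$$\omega_p^2=\omega_\perp^2\frac{m}{m^*}\left(1-\frac{\partial\epsilon_p}{\partial\mu}\right).$$
The mass correction is of order $\lambda^{-3}$, while $\partial\epsilon_p/\partial\mu$ is of order $\lambda^{-4}$. Hence
$$\frac{\omega_p}{\omega_\perp}\simeq1-\frac{\tilde\kappa^2g^2}{8\pi\Lambda^3},\tag{21}$$
with all quantities taken at the trap center. At large distance the mode therefore shifts downward. The upward shift of Ref. [3] was obtained with $m^*=m$ and a short-range formula for the energy.

## V. Conclusion

We have proved the weak-coupling energy of the bilayer polaron in the thermodynamic limit, with the bare intralayer repulsion included. The proof divides the impurity potential between the energy cost of exciting the bath and that of recoil, and needs only local information on the interacting gas.

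We have also obtained the full third-order coefficient and, in Fermi-liquid theory, the large-distance energy, relaxation rate and effective mass at arbitrary intralayer coupling. These are perturbative and Fermi-liquid derivations, and rigorous control of their remainders is open. The exponent $\beta$ in the Theorem is small and has not been optimized, and the regime of strongly bound dimers is not covered.
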